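\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof:}\hspace{1mm}}{\hfill$\Box$\medskip}
\newcommand{\nto}{\not\rightarrow}
\newcommand{\I}{\mathcal{I}}

\title{A nearly optimal bound for the iterated stepping-up lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write $N \nto (n)^k_\ell$ if the $k$-tuples of an $N$-set have an $\ell$-coloring with no monochromatic set of size $n$. The stepping-up lemma of Erd\H{o}s and Hajnal raises $k$ by one and replaces $N$ by $2^N$, at the cost of an increase in $n$. An increase of one per step is unavoidable, and the known versions of the lemma which keep the number of colors exceed this at every step. We show that the excess has to be paid only once. If $n>k\geq 4$ and $N \nto (n)^k_\ell$, then $t_{j+1}(N) \nto (n+j+4)^{k+j}_\ell$ for every $j$, where $t_{j+1}$ denotes the $j$-fold exponential. If $k \geq 13$ or $\ell \geq 4$, then $n+j+4$ can be replaced by $n+j+1$, and for $k\geq 13$ the final $1$ is needed in just one color. The statement with $n+j-1$ is false, and we prove that $n+j$ cannot be reached in general by colorings of stepping-up type. As an application, for fixed $\ell\geq 4$ the $\ell$-color Ramsey number of the complete $k$-uniform hypergraph on $n$ vertices is $t_k(\Theta(n-k))$, uniformly in $k$ and $n \geq k+4$.
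\end{abstract}

\section{Introduction}

We write $N \nto (n)^k_\ell$ if the $k$-tuples of an $N$-element set can be colored with $\ell$ colors so that no $n$-element set is monochromatic, that is, has all its $k$-tuples in one color. The least $N$ for which this fails is the {\it Ramsey number} $r_k(n;\ell)$. We omit $\ell$ when it equals $2$, and we put $t_1(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. Erd\H{o}s and Rado \cite{ER} proved that, for $n>k\geq 2$,
\begin{equation}\label{eq:ER}
r_{k+1}(n+1;\ell) \leq \ell^{\,r_k(n;\ell)^k} \qquad\mbox{and}\qquad r_k(n;\ell)\leq t_k\big(C_\ell(n-k)\big),
\end{equation}
where $C_\ell$ depends only on $\ell$. The best lower bounds come from a partial converse to the first inequality. Its original form, part 1 below, is due to Erd\H{o}s and Hajnal (see \cite{EHR,GRS}). Part 2 is the improvement of Conlon, Fox and Sudakov \cite{CFS}.

\begin{theorem}[Stepping-up Lemma]\label{thm:old}
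Suppose $N \nto (n)^k_\ell$.
\begin{enumerate}
\item If $k\geq 3$, then $2^N \nto (2n+k-4)^{k+1}_\ell$. If $k=\ell=2$, then $2^N\nto(n+1)^3_4$.
\item If $k \geq 4$, then $2^N \nto (n+3)^{k+1}_\ell$, and $n+2$ suffices when $k$ is odd or $\ell\geq 3$.
\end{enumerate}
\end{theorem}

In view of (\ref{eq:ER}), the most one could hope for when $n>k\geq 4$ is
\begin{equation}\label{eq:ideal}
N \nto (n)^k_\ell \quad\Longrightarrow\quad 2^N \nto (n+1)^{k+1}_\ell .
\end{equation}
Jartoux, Keller, Smorodinsky and Yuditsky \cite{JKSY} obtained the size $n+1$ by adding up to three new colors at each step. With no new colors, the strongest results are the recent ones of Lysenst{\o}en \cite{L}. For $k\geq5$ he increases the size by two in one color and by one in the others, provided the sizes exceed certain thresholds (with two colors, $n\geq 2k$ is enough). Even this loses something at every step. After $j$ steps it gives at best $n+j+j/\ell$, whereas (\ref{eq:ideal}) would give $n+j$. Our first result says that the loss does not have to accumulate.

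\begin{theorem}\label{thm:diag}
Suppose $n>k\geq 4$, $\ell\geq2$ and $N \nto (n)^k_\ell$. Then $t_{j+1}(N) \nto (n+j+4)^{k+j}_\ell$ for every $j \geq 1$. If $k\geq 13$ or $\ell\geq 4$, then
$$t_{j+1}(N) \nto (n+j+1)^{k+j}_\ell\qquad\mbox{for every } j\geq1 .$$
\end{theorem}

The second bound is within one of the truth for every $j$. Indeed, fix $j$, $\ell$ and $k\geq4$. For large $n$, iterating (\ref{eq:ER}) gives $r_{k+j}(n+j-1;\ell)\leq t_{j+1}\big(r_k(n-1;\ell)^{k+1}\big)$. The probabilistic bound $r_3(n)>2^{cn^2}$ of \cite{EHR} and Theorem \ref{thm:old} show that $r_k(n;\ell)$ grows faster than $2^{2^{O(n)}}$. Hence $r_k(n;\ell)>r_k(n-1;\ell)^{k+1}$ for infinitely many $n$. For these $n$ and $N=r_k(n;\ell)-1$, the conclusion of Theorem \ref{thm:diag} with $n+j-1$ is false.

Theorem \ref{thm:diag} determines how multicolor Ramsey numbers depend on both $n$ and $k$. For $m\geq3$, Erd\H{o}s \cite{E} showed that $M\nto(m)^2$ with $M=\lfloor 2^{m/2}\rfloor$. Two applications of part 1 of Theorem \ref{thm:old} give $t_3(M)\nto(2m+1)^4_4$, and so $t_{k-1}(M)\nto(2m+k-2)^k_4$ for all $k\geq4$ by Theorem \ref{thm:diag}. Taking $m=\lfloor (n-k+2)/2\rfloor$ and recalling (\ref{eq:ER}), we obtain
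$$t_k\big((n-k)/8\big) < r_k(n;\ell) \leq t_k\big(C_\ell(n-k)\big)\qquad\mbox{for } k,\ell\geq4 \mbox{ and } n\geq k+4 .$$
A lower bound of this order was proved in \cite{CFS} for $n\geq 3k$. For two colors, the same argument starting from triples gives $r_k(2m+k-1)>t_{k-2}(r_3(m)-1)$ for $k,m\geq4$. Therefore $r_k(n)>t_{k-1}(c(n-k)^2)$ for all $n\geq k+7$, with an absolute constant $c>0$.

Now let the colors be $0,\ldots,\ell-1$. We write $N\nto(n_i)^k_{i<\ell}$ if some coloring has, for each $i$, no monochromatic $n_i$-set in color $i$. Theorem \ref{thm:diag} follows from our main result, which allows the sizes to differ.

\begin{theorem}\label{thm:main}
Suppose $k\geq4$, $n_i>k$ for all $i$, and $N\nto(n_i)^k_{i<\ell}$. Then
$$t_{j+1}(N)\nto(n_i+j+c_i)^{k+j}_{i<\ell}\qquad\mbox{for every } j\geq1$$
in each of the following cases, where every $c_i$ which is not listed equals $0$.
\begin{enumerate}
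\item $\ell\geq2$, $k\geq13$ and $c_0=1$.
\item $\ell\geq2$ and $c_0=c_1=4$.
\item $\ell\geq3$, $c_0=c_1=2$ and $c_2=1$.
\item $\ell\geq4$ and $c_0=c_1=c_2=c_3=1$.
\end{enumerate}
\end{theorem}

In part 1, every step after the first adds exactly one to every size. Its case $j=1$ is already new, since it removes the thresholds of \cite{L} for $k\geq13$. Parts 2--4 are of interest when $j$ is large; for small $j$ the one-step lemmas can be better.

Part 1 applies to the off-diagonal number $r_k(s,n)$, the least $N$ for which $N\nto(s,n)^k$ fails. Following the first double-exponential bound of Du, Hu, Liu and Wang \cite{DHLW1}, it is known for large $n$ that $r_4(5,n)\geq t_3(cn^{1/5})$ \cite{FLLN} and $r_4(6,n)\geq t_3(cn)$ \cite{DHLW2}. Mubayi and Suk \cite[Lemma 2.1]{MS} showed that $N\nto(s,n)^k$ implies $2^N\nto(s+1,2(k+1)n)^{k+1}$ for $n>s>k\geq4$. We use their lemma up to uniformity $13$, and from there we use Theorem \ref{thm:main}, with the larger size in color $0$. This gives absolute constants $c,C>0$ such that
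$$r_k(k+1,n)\geq t_{k-1}\big(c(n-k)^{1/5}\big)\qquad\mbox{and}\qquad r_k(k+2,n)\geq t_{k-1}\big(c(n-k)\big)$$
for all $k\geq4$ and $n\geq k+C$. Iterating the lemmas of \cite{MS} or \cite{L} gives the first bound only when $n$ is at least exponential in $k$.

We neither prove nor disprove (\ref{eq:ideal}). We do show that the stepping-up method cannot prove it. In that method the ground set $T_j$ is obtained from $[N]=\{1,\ldots,N\}$ by taking the power set $j$ times, and $\delta(x,y)$ denotes the largest element in which $x$ and $y$ differ. The color of a tuple depends only on the relative order of its iterated $\delta$-values and on the elements of $[N]$ to which they lead. We call any such coloring a {\it $\delta$-coloring}; Section \ref{sec:barrier} has the precise definition. The class contains our colorings and those obtained by iterating the constructions behind Theorem \ref{thm:old} or those of \cite{JKSY,L}.

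\begin{theorem}\label{thm:barrier}
Suppose $N\geq3$, $k\geq2$ and $j>2k$. Then every $\delta$-coloring of the $(k+j)$-tuples of $T_j$ with two colors has a monochromatic set of size $k+j+1$.
\end{theorem}

So, already for $n_0=n_1=k+1$, no $\delta$-coloring gives part 1 of Theorem \ref{thm:main} with $c_0=0$ once $j>2k$. This case is tied to Fox's problem of estimating $r_k(k+1)$. Pudl\'ak, R\"odl and Wesley \cite{PRW} conjectured that this number is at least a tower of height $k-O(1)$, which would follow from (\ref{eq:ideal}). The best height known is $k/2-O(1)$, due to Bai, Du, Hu, Liu and Wang \cite{BDHLW}. By Theorem \ref{thm:barrier}, a proof of the conjecture by stepping up from bounded uniformity would have to leave the class of $\delta$-colorings.

To prove Theorem \ref{thm:main} we take all $j$ steps at once. The tuples which stay monotone at every step inherit the original coloring. The other tuples can be properly colored, as a subgraph of the shift graph, with four labels, however large $j$ is. We convert these labels into the original colors only at the end, and so we pay for the conversion once. The ingredients have precedents. Lemma \ref{lem:labels} adapts the antichain argument for arc colorings \cite{HE,PR}. The conversion in parts 2--4 is the one used for monotone paths in \cite{DLR,MoS}. In part 1 we extract a maximal independent set from a shift coloring, as in the bound for $r_k(k+1,k+2)$ in \cite{PRW}. Our treatment of the nearly monotone tuples resembles the one-step rules of \cite{L}.

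\section{Regular Sets and Their Labels}

Let $T_0=[N]$ with its usual order, and let $T_{h+1}$ be the family of all subsets of $T_h$. Thus $|T_j|=t_{j+1}(N)$. For distinct $x,y\in T_{h+1}$, let $\delta(x,y)\in T_h$ be the largest element of their symmetric difference, and put $x<y$ if $\delta(x,y)\in y$. This is the binary order, and it has the standard property that
\begin{equation}\label{eq:delta}
\delta(x,y)\neq\delta(y,z)\quad\mbox{and}\quad \delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}\qquad\mbox{whenever } x<y<z .
\end{equation}
A sequence is {\it monotone} if it is strictly increasing or strictly decreasing, which includes sequences with at most one term. For a monotone sequence $X=(x_1,\ldots,x_m)$ in $T_{h+1}$, let
$$\partial X=\big(\delta(x_1,x_2),\ldots,\delta(x_{m-1},x_m)\big).$$
This is a sequence in $T_h$, empty if $m\leq1$. Its consecutive terms are distinct by (\ref{eq:delta}).

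Fix $j\geq1$, and identify each subset of $T_j$ with its increasing enumeration. A set $X\subseteq T_j$ is {\it regular} if $\partial X,\partial^2X,\ldots,\partial^jX$ are all monotone, and {\it irregular} otherwise. An {\it interval} of $X$ is a set of consecutive elements of $X$, and an {\it $m$-interval} is one with $m$ elements. We write $X^-$ for $X$ without its last element and $X^+$ for $X$ without its first element. If $X$ is regular and $2\leq|X|\leq j+2$, then $\partial^{|X|-2}X$ has two terms. We say that the {\it direction} of $X$ is up or down according as these terms increase or decrease. Larger regular sets have direction up by convention.

We need three properties of regular sets.

\medskip

(a) Every interval of a regular set is regular. If $|X|\geq m\geq j+3$ and all $m$-intervals of $X$ are regular, then $X$ is regular.

\smallskip

(b) If $m\geq2$, then an $(m+1)$-set $X$ is regular if and only if $X^-$ and $X^+$ are regular and have the same direction.

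\smallskip

(c) Let $X$ be regular and let $z$ be a term of $\partial^jX$. There is an $x\in X$ such that, for $0\leq h\leq j$, the sequence $\partial^h(X\setminus\{x\})$ is $\partial^hX$ with one term deleted, this term being $z$ when $h=j$. In particular, $X\setminus\{x\}$ is regular. If $z$ is neither first nor last in its sequence, then $x$ can be chosen so that the same holds for all the deleted terms.

\medskip

For (a), note that if $Y$ is an interval of $X$, then $\partial^hY$ is a block of consecutive terms of $\partial^hX$. This gives the first claim. If $X$ is irregular, take the least $h\leq j$ for which $\partial^hX$ is not monotone. Some three consecutive terms of this sequence are not monotone. They come from an irregular $(h+3)$-interval, and every $m$-interval containing it is irregular.

Property (b) follows from (a) when $m\geq j+3$. Let $m\leq j+2$. By (a), we may assume that $X^-$ and $X^+$ are regular. For $h\leq m-3$, the sequences $\partial^hX^-$ and $\partial^hX^+$ overlap in at least two terms, so $\partial^hX$ is monotone. The three-term sequence $\partial^{m-2}X$ is monotone exactly when the two directions agree. If they do, the later sequences have at most two terms and are monotone as well.

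For (c), suppose that $Y=(y_1,\ldots,y_m)$ and $\partial Y=(d_1,\ldots,d_{m-1})$ are both monotone. By (\ref{eq:delta}), we can delete $d_p$ from $\partial Y$ by deleting $y_{p+1}$ from $Y$ if $\partial Y$ increases, and by deleting $y_p$ if it decreases. When $1<p<m-1$, neither of these is an end of $Y$. Now apply this to $Y=\partial^{j-1}X,\ldots,\partial X,X$ in turn.

Let $\phi$ be a coloring of the $k$-tuples of $[N]$ which shows that $N\nto(n_i)^k_{i<\ell}$, and put $K=k+j$. If $X$ is a regular $K$-set, then $\partial^jX$ consists of $k$ distinct elements of $[N]$. We call a coloring of the $K$-tuples of $T_j$ a {\it lift} of $\phi$ if it gives every regular $K$-set $X$ the color $\phi(\partial^jX)$. All the colorings in the next section are lifts.

\begin{lemma}\label{lem:regular}
In a lift of $\phi$, no regular set with at least $n_i+j$ elements is monochromatic in color $i$.
\end{lemma}

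\begin{proof}
If $X$ is such a set, then $\partial^jX$ has at least $n_i$ terms. By repeated use of (c), any $k$ of them form $\partial^jY$ for some regular $K$-set $Y\subseteq X$. So $\partial^jX$ is monochromatic in color $i$ under $\phi$, a contradiction.
\end{proof}

The next lemma lets us shorten a regular interval without affecting what happens at its ends.

\begin{lemma}\label{lem:shrink}
Let $Y$ be regular with $|Y|\geq j+3$. There is a regular $Y'\subset Y$ with $|Y'|=|Y|-1$ and the same first and last elements as $Y$ such that, whenever $x<\min Y$ or $x>\max Y$, the set $Y'\cup\{x\}$ is regular if and only if $Y\cup\{x\}$ is.
\end{lemma}

\begin{proof}
The sequence $\partial^jY$ has at least three terms. Obtain $Y'$ by applying (c) to a term which is neither first nor last. For each $h\leq j$, the sequences $\partial^hY$ and $\partial^hY'$ then have at least two terms, the same first term and the same last term. In particular, both increase or both decrease. Let $x<\min Y$. By induction on $h$, as long as they are defined, $\partial^h(Y\cup\{x\})$ and $\partial^h(Y'\cup\{x\})$ arise from $\partial^hY$ and $\partial^hY'$ by placing one and the same term in front. Hence one is monotone exactly when the other is. The case $x>\max Y$ is symmetric.
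\end{proof}

We now label the irregular sets. The point is that the number of labels does not depend on $j$.

\begin{lemma}\label{lem:labels}
For every $m\geq2$, the $m$-subsets $X$ of $T_j$ can be given labels $\lambda(X)\in\{0,1,2,3,4\}$ so that $\lambda(X)=0$ if and only if $X$ is regular, and so that for every $(m+1)$-set $W$ the labels of $W^-$ and $W^+$ are different unless both are $0$.
\end{lemma}

\begin{proof}
We use induction on $m$. All $2$-sets are regular and receive the label $0$. Suppose the $m$-sets have been labeled. Each of them is in one of six states: it is regular with one of two directions, or it has one of four nonzero labels. Match these states with the six two-element subsets of $\{1,2,3,4\}$, and let $\sigma(Y)$ be the subset matched with the state of $Y$.

By (b) and the induction hypothesis, an $(m+1)$-set $X$ is regular if and only if $\sigma(X^-)=\sigma(X^+)$. In that case let $\lambda(X)=0$. Otherwise let $\lambda(X)$ be the least element of $\sigma(X^+)\setminus\sigma(X^-)$, which is nonempty because both sets have size two. Now let $W$ be an $(m+2)$-set such that $W^-$ and $W^+$ are irregular, and let $Y=W^-\cap W^+$. Then $\lambda(W^-)\in\sigma(Y)$ and $\lambda(W^+)\notin\sigma(Y)$, so the two labels differ.
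\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Throughout this section, $\phi$ and $K=k+j$ are as above. We begin with the last three parts, which follow quickly from Lemma \ref{lem:labels}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}, Parts 2--4:}
In each case the grid $\prod_{i<\ell}\{0,\ldots,c_i\}$ contains five distinct vectors $v_0,\ldots,v_4$ with the same coordinate sum. In part 2 we take the sum $4$, and in parts 3 and 4 we take the sum $2$. Apply Lemma \ref{lem:labels} with $m=K-1\geq j+3$. If $X$ is an irregular $K$-set, then by (a) the labels of $X^-$ and $X^+$ are not both $0$, so they differ. Give $X$ the least color $i$ for which
$$v_{\lambda(X^-)}(i)<v_{\lambda(X^+)}(i).$$
This defines a lift of $\phi$.

Suppose that $U$ is monochromatic in color $i$ and $|U|=n_i+j+c_i$. Follow the value $v_{\lambda(Y)}(i)$ as $Y$ runs through the $(K-1)$-intervals of $U$ from left to right. Each move of $Y$ corresponds to a $K$-interval of $U$. If that interval is irregular, the value increases. If it is regular, the value equals $v_0(i)$ both before and after the move. Hence at most $c_i$ of the $K$-intervals are irregular, and no irregular one lies between two regular ones. As $U$ has $n_i-k+c_i+1$ intervals of size $K$, some $n_i-k+1$ consecutive ones are regular. Their union has $n_i+j$ elements and is regular by (a). This contradicts Lemma \ref{lem:regular}. \hfill$\Box$

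\medskip

For part 1 we need a more careful conversion. Call a word in the letters $0,1,2,3,4$ {\it admissible} if no two adjacent letters are equal and nonzero. For $p,q\geq0$ with $p+q\leq4$, a word of length $11$ has {\it type $(p,q)$} if removing its first $p$ and last $q$ letters leaves a maximal run of zeros. This run contains the middle letter, so a word has at most one type. A {\it window} of a word is a block of $11$ consecutive letters.

\begin{lemma}\label{lem:words}
There is a family $\I$ of admissible words of length $11$ with the following properties.
\begin{enumerate}
\item[(i)] An admissible word of length $12$ has at most one window in $\I$.
\item[(ii)] An admissible word of length $13$ whose middle window is not all zeros has at least one window in $\I$.
\item[(iii)] A word of type $(p,q)$ lies in $\I$ if and only if $\max(p,q)\in\{2,4\}$ and $(p,q)\neq(1,2)$.
\end{enumerate}
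\end{lemma}

\begin{proof}
Let $w=(w_i)_{i\in\mathbb{Z}}$ be an infinite admissible word, and let $s(i)$ be the distance from $i$ to the nearest position with a nonzero letter, or $\infty$ if there is none. We select a set of positions in seven rounds. In round $0$, select every $i$ with $s(i)\in\{2,4\}$ and $s(i-1)\neq s(i)$. In each later round, select those candidates which have no previously selected neighbor. The candidates are
\begin{itemize}
\item in round $a=1,2,3,4$, the positions with $w_i=a$;
\item in round $5$, the positions with $w_{i-1}\neq0$ and $w_i=0$;
\item in round $6$, the positions with $w_{i-1}=w_i=0$ and $w_{i+1}\neq0$.
\end{itemize}

{\it No two adjacent positions are selected.} In each of rounds $1$ to $6$, no two candidates are adjacent. If adjacent positions both have $s\in\{2,4\}$, then their values of $s$ are equal, and round $0$ rejects the one on the right.

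{\it Every $i$ with $s(i)\leq5$ is selected or has a selected neighbor.} If $s(i)\leq1$, this holds because $i$ is a candidate in some round. Suppose $s(i)\in\{2,4\}$ and $i$ is not selected. Then $s(i-1)=s(i)$, so the nonzero letter nearest to $i-1$ lies to its left. Thus $s(i-2)=s(i-1)-1$, and $i-1$ is selected. Finally, suppose $s(i)\in\{3,5\}$, and let $i'$ be the neighbor of $i$ in the direction of a nearest nonzero letter. Then $s(i')=s(i)-1$, while $s(i'-1)$ is $s(i)$ or $s(i)-2$. So $i'$ is selected.

{\it Whether $i$ is selected depends only on the letters within distance $5$ of $i$.} This is clear when $s(i)\geq2$, and distance $3$ suffices when $s(i)=2$. If $w_i=a\neq0$, then the only neighbors which can be selected before $i$ are those with a smaller nonzero letter. By induction on $a$, distance $a-1\leq3$ suffices. For a candidate in round $5$, any neighbor selected earlier has $s\in\{0,2\}$, so distance $4$ suffices. For a candidate in round $6$, any such neighbor has $s\in\{0,2\}$ or is a candidate in round $5$, so distance $5$ suffices.

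We may therefore define $\I$ as the family of words $w_{-5}\cdots w_5$ for which position $0$ is selected. A finite admissible word can be extended by zeros to an infinite one, so the first two claims give (i) and (ii). The all-zero word is not in $\I$. For a word of any other type $(p,q)$ we have $s(0)=6-\max(p,q)\geq2$, so position $0$ can be selected only in round $0$. If $s(0)\in\{2,4\}$, then $s(-1)=s(0)$ holds exactly when the letters in positions $-1-s(0)$ and $s(0)$ are both nonzero, that is, when $q=p+1$. As $p+q\leq4$, this means $(p,q)=(1,2)$, which proves (iii).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}, Part 1:}
Apply Lemma \ref{lem:labels} with $m=K-10$. Since $k\geq13$, we have $m\geq j+3$. The {\it word} of a set is the list of the labels of its $m$-intervals, read from left to right. It is admissible, and its windows are the words of the $K$-intervals of the set. We say that a $K$-set has type $(p,q)$ if its word does. By (a), this happens exactly when removing its first $p$ and last $q$ elements leaves a maximal regular interval.

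We define a lift of $\phi$ as follows. An irregular $K$-set receives color $1$ if it has type $(1,1)$, or if its word lies in $\I$ and it does not have type $(2,1)$. All other irregular $K$-sets receive color $0$. By (iii),
\begin{center}
\begin{tabular}{l}
the types $(1,0)$, $(0,1)$, $(2,1)$, $(1,2)$ have color $0$, and\\
the types $(2,0)$, $(1,1)$, $(0,2)$, $(4,0)$, $(2,2)$, $(0,4)$ have color $1$.
\end{tabular}
\end{center}

We will use the following observation. Let $Y$ be a maximal regular interval of a set $U$, with $a$ elements of $U$ before it and $b$ elements after it. Then
\begin{equation}\label{eq:types}
\mbox{$U$ has a $K$-subset of type $(p,q)$ whenever $p\leq a$, $q\leq b$ and $|Y|\geq K-p-q$.}
\end{equation}
To see this, use Lemma \ref{lem:shrink} repeatedly to shrink $Y$ to size $K-p-q$. Then add the $p$ elements just before $Y$ and the $q$ elements just after it. By that lemma, the shrunken set is still a maximal regular interval.

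Suppose for contradiction that $U$ is monochromatic in color $i$ and $|U|=n_i+j+c_i$.

\smallskip
{\bf Case 1:} $i\geq2$. Every $K$-interval of $U$ is regular, so $U$ is regular by (a). This contradicts Lemma \ref{lem:regular}.

\smallskip
{\bf Case 2:} $i=1$. Here $|U|=n_1+j\geq K+1$. By Lemma \ref{lem:regular}, $U$ is irregular, so by (a) it has an irregular $(K+1)$-interval $W$. If one of $W^-$ and $W^+$ is regular, then the other has type $(1,0)$ or $(0,1)$ and so has color $0$. Hence both are irregular. By (i), the word of one of them is not in $\I$. Since this set has color $1$, it has type $(1,1)$. Thus $W$ has a maximal regular interval of size $K-2$, with one element on one side and two on the other. By (\ref{eq:types}), $W$ has a subset of type $(1,2)$ or $(2,1)$. This subset has color $0$, a contradiction.

\smallskip
{\bf Case 3:} $i=0$. Here $|U|=n_0+j+1\geq K+2$. Let $Y$ be a largest regular interval of $U$, with $a$ elements before it and $b$ after it. Lemma \ref{lem:regular} gives $a+b\geq2$.

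If $|Y|\geq K-2$, then (\ref{eq:types}) gives a subset of type $(2,0)$, $(1,1)$ or $(0,2)$. If $|Y|=K-3$, then $a+b\geq5$, and (\ref{eq:types}) gives a subset of type $(4,0)$, $(2,2)$ or $(0,4)$. All these types have color $1$, so we must have $|Y|\leq K-4$. It follows that no $K$-interval of $U$ is regular or has type $(2,1)$. Now (ii), applied to the word of the first $K+2$ elements of $U$, gives a $K$-interval whose word lies in $\I$. This interval has color $1$, and this last contradiction completes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{thm:barrier}}\label{sec:barrier}

For $X\subseteq T_{h+1}$, let $D(X)\subseteq T_h$ be the set of all values $\delta(x,y)$ with $x,y\in X$ distinct. We define {\it similarity} by induction on $h$. Two subsets of $T_0$ are similar if they are equal. Two subsets $X,X'$ of $T_{h+1}$ are similar if they have the same size, the sets $D(X)$ and $D(X')$ are similar, and the increasing bijections $f:X\rightarrow X'$ and $g:D(X)\rightarrow D(X')$ satisfy
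$$\delta(f(x),f(y))=g(\delta(x,y))\qquad\mbox{for all distinct } x,y\in X .$$
By induction, $f$ then maps every subset of $X$ to a similar set. A {\it $\delta$-coloring} is one in which similar sets receive the same color.

Every coloring of tuples in $T_0$ is a $\delta$-coloring. Suppose we step up a $\delta$-coloring by any rule in which the color of $X$ is determined by the relative order of the values $\delta(x,y)$ and by the colors of subsets of $D(X)$. Then the result is again a $\delta$-coloring. The lifts in the previous section are also $\delta$-colorings, since regularity, direction and the set $\partial^jX$ are preserved by similarity.

We first find three blocks in $T_j$ on which a $\delta$-coloring can do nothing but count.

\begin{lemma}\label{lem:blocks}
If $N\geq3$, there are disjoint $j$-element sets $A_1,A_2,A_3\subseteq T_j$ such that any two subsets $X,X'$ of their union with $|X\cap A_s|=|X'\cap A_s|$ for $s=1,2,3$ are similar.
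\end{lemma}

\begin{proof}
For each $h\geq0$ we construct subsets $A_1^h<A_2^h<A_3^h<J^h$ of $T_h$ with $|A_s^h|=h$ and $|J^h|=3$, where $A<B$ means that all elements of $A$ precede all elements of $B$. We show that two subsets of their union are similar whenever they have the same intersection with $J^h$ and meet each $A_s^h$ in the same number of elements. Taking $h=j$ then proves the lemma.

For $h=0$, let the sets $A_s^0$ be empty and let $J^0=\{1,2,3\}$. Given the sets for $h$, choose six subsets $P_1<\cdots<P_6$ of $J^h$, regarded as elements of $T_{h+1}$, and put
$$A_s^{h+1}=\{P_s\}\cup\big\{P_s\cup\{a\}:a\in A_s^h\big\}\quad(s=1,2,3),\qquad J^{h+1}=\{P_4,P_5,P_6\}.$$
Divide their union into six classes, namely the three sets $A_s^{h+1}$ and the singletons $\{P_4\},\{P_5\},\{P_6\}$. Since $J^h$ lies above every $A_s^h$, elements $x$ and $y$ of the $s$th and $t$th classes with $s<t$ satisfy $x<y$ and $\delta(x,y)=\delta(P_s,P_t)\in J^h$. If $x<y$ both lie in $A_s^{h+1}$, then $y=P_s\cup\{a\}$ for some $a\in A_s^h$, and $\delta(x,y)=a$.

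Let $X$ be a subset of the union. The set $D(X)\cap J^h$ depends only on which classes $X$ meets. The set $D(X)\cap A_s^h$ has one element for each element of $X\cap A_s^{h+1}$ other than the first. Moreover, if $y$ is the $r$th element of $X\cap A_s^{h+1}$ and $x$ is an earlier one, then $\delta(x,y)$ is the $(r-1)$th element of $D(X)\cap A_s^h$. So if $X$ and $X'$ meet each class in the same number of elements, then $D(X)$ and $D(X')$ are similar by induction, and the increasing bijections commute with $\delta$. Hence $X$ and $X'$ are similar.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:barrier}:}
Let $K=k+j$, so that the hypothesis $j>2k$ becomes $3j>2K$. Suppose that some $\delta$-coloring of the $K$-tuples of $T_j$ with two colors has no monochromatic $(K+1)$-set. The {\it profile} of a set $X\subseteq A_1\cup A_2\cup A_3$ is the vector $(|X\cap A_1|,|X\cap A_2|,|X\cap A_3|)$. By Lemma \ref{lem:blocks}, all $K$-sets with profile $u$ have the same color $\chi(u)$. Let $e_1,e_2,e_3$ be the unit vectors, and let $V_m$ be the set of vectors in $\{0,\ldots,j-1\}^3$ with coordinate sum $m$.

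Let $v\in V_{K-1}$. Two of the colors $\chi(v+e_1)$, $\chi(v+e_2)$, $\chi(v+e_3)$ agree. Choose $s\neq t$ with $\chi(v+e_s)=\chi(v+e_t)$, let $r$ be the third index, and put $u=v+e_s+e_t$. Then $u$ is the profile of a $(K+1)$-set. The $K$-subsets of this set have the profiles $u-e_s$, $u-e_t$ and, if $u_r>0$, also $u-e_r$. The set is not monochromatic, so $u_r>0$ and
$$\chi(u-e_r)\neq\chi(u-e_s)=\chi(u-e_t).$$
Thus $u$ determines $r$, and hence it determines $v$. All coordinates of $u$ lie between $1$ and $j$, so $v\mapsto u-(1,1,1)$ is an injection from $V_{K-1}$ to $V_{K-2}$.

On the other hand, $|V_{K-1}|-|V_{K-2}|$ is the coefficient of $x^{K-1}$ in
$$(1-x)(1+x+\cdots+x^{j-1})^3=\frac{(1-x^j)^3}{(1-x)^2}.$$
Since $j<K<2j$, this coefficient equals $K-3(K-j)=3j-2K$, which is positive. So no such injection exists. \hfill$\Box$

\end{document}
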